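\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\uT}{\underline{\Theta}}
\newcommand{\oT}{\overline{\Theta}}

\begin{document}
\title{Strong Brascamp--Lieb Inequalities with Sharp Prefactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu's strong Brascamp--Lieb inequalities determine the largest correlation of two functions with prescribed entropies on a finite product space, up to a factor $e^{o(n)}$. We determine it up to a constant factor for every distribution of full support, and we show that the forward exponent is tight on all Polish spaces. The main tool is a dimension-free refinement of the forward and reverse Brascamp--Lieb inequalities by a sharp power of a logarithm. Applications include the exact prefactors in the forward and reverse strong small-set expansion theorems. On the Boolean cube, Hamming balls of every radius maximize noise stability up to a factor that depends only on the correlation. The proofs are information-theoretic.
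\end{abstract}

\section{Introduction}

Let $P_{XY}$ be a distribution on a product $\cX\times\cY$ of Polish spaces, with neither marginal a point mass. For measurable $f:\cX^n\to[0,\infty)$ and $g:\cY^n\to[0,\infty)$, put $\langle f,g\rangle:=\int fg\,\mathrm dP_{XY}^{\otimes n}$, and take the (pseudo) norms $\|f\|_p,\|g\|_q$ with respect to the marginals. For $u,v\ge0$, with $1/0=\infty$, let $M=M(u,v)$ and $m=m(u,v)$ be the supremum and the infimum of $\langle f,g\rangle/(\|f\|_{1/u}\|g\|_{1/v})$ for $n=1$. Using these bounds one coordinate at a time gives the reverse and forward Brascamp--Lieb (BL) inequalities
\begin{equation}\label{BL}
m^n\|f\|_{1/u}\|g\|_{1/v}\le\langle f,g\rangle\le M^n\|f\|_{1/u}\|g\|_{1/v}.
\end{equation}
Hypercontractivity and its reverse are the cases $M=1$ and $m=1$. Strong BL inequalities describe the best bounds when the concentration of $f$ and $g$ is prescribed. These bounds are known on the exponential scale. Our aim is to find them up to constant factors.

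\subsection{Problem Formulation}

Following Yu \cite{Yu}, define the $(p,\hat p)$-entropy by
\[
\Ent_{p,\hat p}(f):=\frac{\log\|f\|_p-\log\|f\|_{\hat p}}{1/\hat p-1/p}\quad(p\ne\hat p),
\]
and let $\Ent_{p,p}(f)$ be the relative entropy of $f^pP_X^{\otimes n}/\|f\|_p^p$ from $P_X^{\otimes n}$. Put $\alpha_{\max}:=\sup\{-\log P_X(A):P_X(A)>0\}$, and define $\beta_{\max}$ likewise. Throughout, $p,\hat p$ are nonzero, $p$ is finite, and one of the following holds:
\[
p,\hat p>0\ \text{ and }\ 0<\alpha<\alpha_{\max},\qquad\text{or}\qquad p\hat p<0\ \text{ and }\ \alpha<0.
\]
The same is assumed of $(q,\hat q,\beta)$. This is the range of the tightness statement in \cite[Theorem 1]{Yu}, except for pairs of negative orders, where the forward exponent is $-\infty$.

Call $f$ \emph{admissible} if $\Ent_{p,\hat p}(f)=n\alpha$ and $\|f\|_p=e^{-n\alpha/p}$. Then also $\|f\|_{\hat p}=e^{-n\alpha/\hat p}$. Define admissible $g$ in the same way. The \emph{forward and reverse $n$-BL exponents} of \cite{Yu} are
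\[
\uL^{(n)}:=-\frac1n\log\sup_{f,g}\langle f,g\rangle,\qquad \oL^{(n)}:=-\frac1n\log\inf_{f,g}\langle f,g\rangle,
\]
where $f,g$ are admissible. Let $I$ be the convex hull of $\{1/r:r\in\{p,\hat p\},\,r>0\}$, and let $J$ be the corresponding interval for $(q,\hat q)$. The forward half of \cite[Theorem 1]{Yu} states that $\uL^{(n)}\ge\uL^*$, where
\begin{equation}\label{primal}
\uL^*:=\inf_{Q_{XYW}}\Big\{D(Q_{XY|W}\|P_{XY}|Q_W)+\max_{u\in I}u(\alpha-s)+\max_{v\in J}v(\beta-t)\Big\},
\end{equation}
with $s=D(Q_{X|W}\|P_X|Q_W)$, $t=D(Q_{Y|W}\|P_Y|Q_W)$ and all divergences finite. It also states that $\uL^{(n)}\to\uL^*$ for finite alphabets. That theorem gives a single-letter formula for the reverse exponent as well.

Nonlinear refinements of hypercontractivity on the cube were found by Polyanskiy and Samorodnitsky \cite{PS} and by Kirshner and Samorodnitsky \cite{KS}. The latter showed that Hamming spheres and balls are the most noise stable sets up to a factor polynomial in $n$; see also \cite{OPS}. For general finite alphabets, the exponents for sets are due to Yu, Anantharam, and Chen \cite{YAC}, and the complementary anti-contractive exponents to Yu \cite{Yu24}. For subsets of the cube of density $a$, the small-set expansion bound was known to be tight up to a factor $\sqrt{\log(1/a)}$ \cite{BM}. Borell's Gaussian theorem \cite{Bor85} transfers to the cube under an assumption of small influences \cite{MOO}. None of these results identifies the prefactor. Our logarithmic gain resembles the one in Talagrand's convolution conjecture, an $L^1$ estimate recently proved by Lu, Guo, and Fang \cite{LGF} after work of Chen; see also \cite{Sha}. We neither use nor recover that estimate.

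\subsection{Main Contributions}

For finite alphabets and full support, we prove $n\uL^{(n)}=n\uL^*+\underline\kappa\log n+O(1)$ with an explicit $\underline\kappa$, for all the parameters above. No uniqueness or nondegeneracy of the optimizers is assumed. We obtain the same precision for the forward and reverse problems for sets, and for $\oL^{(n)}$ in a range of orders in which indicators are extremal up to constants. We also remove the finite-alphabet assumption from the convergence $\uL^{(n)}\to\uL^*$.

The key step is to choose an extremal pair over all dimensions up to a given one. Comparing this pair with its own sections shows that, on a random subset of the coordinates, it is within \emph{bounded} relative entropy of a product distribution. The Berry--Esseen theorem then supplies the logarithmic gain. We borrow the chain-rule and coupling approach of \cite{Yu,Mar}, Glimm's passage from boundedness to hypercontractivity \cite{Gli}, the comparison with erasure channels \cite{Sam,PW}, and the tilting method of Bahadur and Rao \cite{BR}.

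\subsection{Preliminaries and Notations}

We write $P$ for $P_{XY}^{\otimes n}$ or for whichever of its marginals fits the context, and $P_A$ for $P(\cdot|A)$. Sets $A\subseteq\cX^n$ and $B\subseteq\cY^n$ have probabilities $a,b>0$, and
\[
L(a):=\log(e/a).
\]
We call $P_{XY}$ \emph{$K$-regular} if $K^{-1}P_XP_Y\le P_{XY}\le KP_XP_Y$. On finite alphabets, which we identify with the supports of the marginals, every distribution of full support is regular. A distribution on finite alphabets is \emph{connected} if its support is the edge set of a connected bipartite graph.

For a law $R$ of a sequence, $R_k$ and $R_S$ are its marginals on a coordinate $k$ and on a set $S$ of coordinates, and $\TC(R):=D(R\|\prod_kR_k)$ is its total correlation. We write $Z_k=(X_k,Y_k)$, $T\phi(y)=\E[\phi(X)|Y=y]$, and $[x]^+=\max\{x,0\}$. We often use the Donsker--Varadhan (DV) inequality $\E_RW\le D(R\|Q)+\log\E_Qe^W$. The letters $c,C$ denote positive constants independent of $n$, which may change from line to line.

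\section{Strong BL Inequalities: Two-Function Version}

\subsection{Information-Theoretic Characterizations}

In this subsection the alphabets are finite. Let $\mathbb D(\mu,\nu)$ be the minimum of $D(Q\|P)$ over couplings $Q$ of $\mu$ and $\nu$. Define
\begin{align*}
\underline\delta(Q)&:=D(Q\|P)-uD(Q_X\|P)-vD(Q_Y\|P)+\log M,\\
\overline\delta(\mu,\nu)&:=uD(\mu\|P)+vD(\nu\|P)-\mathbb D(\mu,\nu)-\log m,
\end{align*}
the latter only for full support. The entropic duals of the BL inequalities \cite{CC,BN} say that both functions have minimum zero.

For full support, Sinkhorn's theorem \cite{Sin} shows that the optimal coupling, called the \emph{bridge}, is $P\phi\psi/\langle\phi,\psi\rangle$, where $\phi,\psi$ have the same supports as $\mu,\nu$. Normalize $\|\phi\|_{1/u}=\|\psi\|_{1/v}=1$, and put $\mu'=\phi^{1/u}P_X$ and $\nu'=\psi^{1/v}P_Y$. Then
\begin{equation}\label{sink}
\overline\delta(\mu,\nu)=uD(\mu\|\mu')+vD(\nu\|\nu')+\log\frac{\langle\phi,\psi\rangle}{m}.
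\end{equation}
For $u=0$ the first term is read as $-\E_\mu\log\phi$, and similarly for $v=0$.

\begin{prop}[Dual Optimizers]\label{prop}
\begin{enumerate}
\item Let $I,J\subseteq[0,\infty)$ be closed intervals, and let $(u,v)$ maximize $u\alpha+v\beta-\log M(u,v)$ on $I\times J$. There are finitely many zeros $Q^w$ of $\underline\delta$, and weights $\omega_w>0$ with sum one, such that
\begin{equation}\label{tilt}
Q^w=M^{-1}P\,(Q^w_X/P_X)^u(Q^w_Y/P_Y)^v\quad\text{on }\supp Q^w_X\times\supp Q^w_Y,
\end{equation}
and such that $s=\sum\omega_wD(Q_X^w\|P)$ and $t=\sum\omega_wD(Q_Y^w\|P)$ satisfy
\[
u(\alpha-s)=\max_{u'\in I}u'(\alpha-s),\qquad v(\beta-t)=\max_{v'\in J}v'(\beta-t).
\]
In particular, for the intervals in \eqref{primal}, $\uL^*=u\alpha+v\beta-\log M(u,v)$.
\item Let $P_{XY}$ have full support, and let $(u,v)$ minimize $u\alpha+v\beta-\log m(u,v)$ on $[0,\infty)^2$. There are laws $Q^w$ and weights such that \eqref{tilt} holds with $m$ in place of $M$. Moreover, $s\le\alpha$ with equality if $u>0$, and $t\le\beta$ with equality if $v>0$.
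\end{enumerate}
\end{prop}

\begin{proof}
By duality, $\log M$ and $-\log m$ are maxima of compact families of affine functions of $(u,v)$. Their subdifferentials are the convex hulls of the gradients of the active functions. The first-order optimality conditions therefore give the assertions on $s,t$.

Let $\underline\delta(Q)=0$, and put $\phi=(Q_X/P_X)^u$ and $\psi=(Q_Y/P_Y)^v$, both zero off the supports of the marginals. Then
\[
0=\underline\delta(Q)=D\big(Q\|P\phi\psi/\langle\phi,\psi\rangle\big)+\log\big(M/\langle\phi,\psi\rangle\big).
\]
Both terms are nonnegative, so \eqref{tilt} follows. In Statement 2, take the bridges of the zeros of $\overline\delta$ and argue in the same way with \eqref{sink}. Finally, $\underline\delta\ge0$ gives $\uL^*\ge u\alpha+v\beta-\log M$, and the mixture $(\omega_w,Q^w)$ gives equality.
\end{proof}

\subsection{Brascamp--Lieb Exponents}

For full support and $\alpha,\beta>0$, put
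\begin{equation}\label{oT}
\oT:=\min_{u,v\ge0}\{u\alpha+v\beta-\log m(u,v)\},\qquad\overline\kappa:=\frac{[u-1]^++[v-1]^+}2,
\end{equation}
where $\overline\kappa$ is evaluated at a minimizer. A minimizer exists because $m\le1$. The following is our main theorem. It is proved in Appendix \ref{appD}.

\begin{thm}[Brascamp--Lieb Exponents]\label{main}
\begin{enumerate}
\item For every distribution on Polish spaces, $\uL^{(n)}\to\uL^*$.
\item Let the alphabets be finite, and let $(u,v)$ maximize $u\alpha+v\beta-\log M(u,v)$ on $I\times J$. Suppose that $P_{XY}$ has full support, or that it is connected and $u,v<1$. Then, as $n\to\infty$,
\[
n\uL^{(n)}=n\uL^*+\underline\kappa\log n+O(1),
\]
where, with $I^\circ,J^\circ$ the interiors of $I,J$ in $\mathbb R$,
\begin{equation}\label{kappa}
\underline\kappa:=\frac{[1-u]^+}2\,1\{u\in I^\circ\}+\frac{[1-v]^+}2\,1\{v\in J^\circ\}.
\end{equation}
\item Let the alphabets be finite and the support full. Suppose that the four orders are positive, $p\ne\hat p$ and $q\ne\hat q$. If a minimizer in \eqref{oT} satisfies $u,v>0$, $u\notin I$ and $v\notin J$, then
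\[
n\oL^{(n)}=n\oT-\overline\kappa\log n+O(1).
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $u<1$ the function $\mathbb D(\mu,\nu)-uD(\mu\|P)$ is strictly convex in $\mu$, so it is maximized only at point masses. Hence, if $\alpha<-\log\max P_X$ and $\beta<-\log\max P_Y$, then $u,v\ge1$ in \eqref{oT}. In this case Statement 3 covers all orders $p\ne\hat p$, $q\ne\hat q$ greater than one. We do not determine the second-order term of $\oL^{(n)}$ outside the range of Statement 3.
\end{rem}

\subsection{Strong Brascamp--Lieb Inequalities}

Theorem \ref{main} rests on the next two results, which hold in every dimension and for sets of every size. They are proved in Appendices \ref{appB} and \ref{appC}.

\begin{thm}[Forward Inequalities]\label{fwd}
Let $P_{XY}$ be $K$-regular, or connected on finite alphabets. Let $0<u,v<1<u+v$. Then for all $n,f,A,B$,
\begin{align}
\langle f,1_B\rangle&\le CM^n\|f\|_{1/u}\,\frac{b^v}{L(b)^{(1-v)/2}},\label{F1}\\
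P(A\times B)&\le CM^n\,\frac{a^u}{L(a)^{(1-u)/2}}\,\frac{b^v}{L(b)^{(1-v)/2}}.\label{F2}
\end{align}
In the regular case, $C$ depends only on $K$ and on a number $\gamma\in(0,1)$ with $u+v\ge1+\gamma$ and $\gamma\le\frac{1-u}{1-v}\le\frac1\gamma$. In the connected case, it depends only on $P_{XY},u,v$.
\end{thm}

\begin{thm}[Reverse Inequalities]\label{rev}
Let $P_{XY}$ be $K$-regular, and let $u,v>1$. There is $c=c(K,u,v)>0$ such that for all $n,f,A,B$,
\begin{align}
\langle f,1_B\rangle&\ge c\,m^n\|f\|_{1/u}\,b^vL(b)^{(v-1)/2},\label{R1}\\
P(A\times B)&\ge c\,m^n\,a^uL(a)^{(u-1)/2}\,b^vL(b)^{(v-1)/2}.\label{R2}
\end{align}
\end{thm}

\begin{rem}
Some hypothesis on $P_{XY}$ is needed. If $X=Y$ is a uniform bit and $u+v>1$, then singletons attain the forward bound in \eqref{BL}, so \eqref{F2} fails.
\end{rem}

\section{Applications}

\subsection{Noise Stability}

Define $\uT^{(n)}$ and $\oT^{(n)}$ by
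\[
e^{-n\uT^{(n)}}=\sup_{a\le e^{-n\alpha},\,b\le e^{-n\beta}}P(A\times B),\qquad
e^{-n\oT^{(n)}}=\inf_{a\ge e^{-n\alpha},\,b\ge e^{-n\beta}}P(A\times B).
\]
Their limits were found in \cite{YAC,Yu}. The next theorem, proved in Appendix \ref{appD}, gives the exact order of both probabilities.

\begin{thm}[Strong Small-Set Expansion Theorem]\label{sse}
Let $P_{XY}$ have full support on finite alphabets, and let $0<\alpha<\alpha_{\max}$ and $0<\beta<\beta_{\max}$. Put $\uT:=\max_{u,v\ge0}\{u\alpha+v\beta-\log M(u,v)\}$, and define $\underline\kappa$ by \eqref{kappa} at a maximizer, with $I=J=[0,\infty)$. Then
\[
n\uT^{(n)}=n\uT+\underline\kappa\log n+O(1),\qquad n\oT^{(n)}=n\oT-\overline\kappa\log n+O(1).
\]
\end{thm}

The maximum exists, because testing at a pair of least likely letters gives $\log M\ge u\alpha_{\max}+v\beta_{\max}-C$.

\subsection{$q$-Stability and Weak-Type Bounds}

\begin{cor}[Single-Function Version]
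Let $P_{XY}$ be as in Theorem \ref{fwd}, let $1<p<q<\infty$, and put $M=\|T\|_{p\to q}$. For all $n$, $A$, $f\ge0$ and $t\ge2$,
\[
\|T^{\otimes n}1_A\|_q\le\frac{CM^na^{1/p}}{L(a)^{(1-1/p)/2}},\qquad
P\big(T^{\otimes n}f>tM^n\|f\|_p\big)\le\frac{C}{t^q\sqrt{\log t}}.
\]
\end{cor}

\begin{proof}
Take $u=1/p$ and $v=1-1/q$. The first bound is the dual of \eqref{F1} with $X$ and $Y$ interchanged. For the second, apply \eqref{F1} to the level set $B$. This gives $tb\le Cb^{1-1/q}L(b)^{-1/(2q)}$, and $b\le t^{-q}$ by \eqref{BL} and Markov's inequality.
\end{proof}

\section{Examples: Binary Case}

Let $X,Y$ be uniform bits with correlation $\rho\in(0,1)$, and let $\mathsf B_r\subseteq\{0,1\}^n$ be the Hamming ball of radius $r$ about the origin.

\begin{cor}[Noise Stability on the Cube]
There are $c_\rho,C_\rho>0$ such that the following hold for every $n$.
\begin{enumerate}
\item If $A$ and $B$ both have density $a$, then
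\[
c_\rho\,a^{\frac2{1-\rho}}L(a)^{\frac\rho{1-\rho}}\le P(A\times B)\le C_\rho\,a^{\frac2{1+\rho}}L(a)^{-\frac\rho{1+\rho}}.
\]
\item For every integer $r\ge0$, if $|A|,|B|\le|\mathsf B_r|$, then $P(A\times B)\le C_\rho\,P(\mathsf B_r\times\mathsf B_r)$.
\end{enumerate}
\end{cor}

The bounds in Statement 1 have the orders of the Gaussian probabilities for opposite and for equal half-spaces of measure $a$. By the central limit theorem, they are optimal up to the constants. Statement 2 replaces the polynomial factor in \cite{KS} by a constant.

\begin{proof}
We have $M=1$ at $u=v=1/(1+\rho)$ \cite{Bon} and $m=1$ at $u=v=1/(1-\rho)$ \cite{Bor82}. So Statement 1 is a case of \eqref{F2} and \eqref{R2}.

Statement 2 is trivial for $r\ge n/2$, since then $P(\mathsf B_r\times\mathsf B_r)\ge1/4$. It is also trivial for $r\le r_0(\rho)$, since every pair in $\mathsf B_r\times\mathsf B_r$ has probability at least $(\frac{1-\rho}{1+\rho})^{2r}\max P$. For the remaining radii, put $\tau=r/n$ and $\zeta=\log\frac{1-\tau}\tau$. The function $F(t)=t+\artanh(\rho\tanh t)$ is increasing and strictly concave on $[0,\infty)$, with $F'(0)=1+\rho$. Choose $t_0$ with $2F(t_0)=\zeta$, and put $p=F(t_0)/t_0\in(1,1+\rho)$ and $u=v=1/p$.

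The form $\langle\cdot,\cdot\rangle$ is positive definite, so $M$ is the maximum of $\langle\phi,\phi\rangle/\|\phi\|_p^2$. For $\phi=(e^t,e^{-t})$, this ratio has logarithmic derivative $2\tanh F(t)-2\tanh(pt)$, so it is maximal at $t_0$. The corresponding law $Q\propto P\phi\phi$ satisfies \eqref{tilt} and has Bernoulli$(\tau)$ marginals. Also $Q(0,1)=Q(1,0)\ge(1-\rho)\tau/2$ and $Q(0,0)\ge1/4$.

Under $Q^{\otimes n}$, the number of pairs $(1,1)$ is within $2\sqrt r$ of its mean with probability at least $3/4$. Condition on this number and apply Stirling's formula to the remaining trinomial counts. For $r>r_0$ we obtain
\[
Q^{\otimes n}(|X|=r-i,\ |Y|=r-j)\ge c/r\qquad(0\le i,j\le\sqrt r).
\]
We also have $Q^{\otimes n}(|X|=k)\le C/\sqrt r$ for all $k$. Moreover, $\log(Q_X^{\otimes n}/P)=\Sigma_0+\zeta(r-|X|)$, where $\Sigma_0=nD(Q_X\|P)\ge2n(\frac12-\tau)^2$. Put $z=\max\{1,\sqrt r\min\{\zeta,1\}\}$. Summing geometric series gives
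\[
b:=P(\mathsf B_r)\le\min\{1,C/z\}\,e^{-\Sigma_0},\qquad P(\mathsf B_r\times\mathsf B_r)\ge cM^ne^{-2u\Sigma_0}z^{-2}.
\]
Since $z^2\le C(1+\Sigma_0)\le CL(b)$, we get $P(\mathsf B_r\times\mathsf B_r)\ge cM^nb^{2u}L(b)^{-(1-u)}$. Now apply \eqref{F2}. Its right-hand side increases with the sizes of the sets, and its constant depends only on $\rho$, because $u=v>1/(1+\rho)$.
\end{proof}

\appendix

\section{Three Lemmas}

In this appendix the alphabets are finite. Call $R_{XY}$ \emph{$\eta$-contracting}, where $\eta<1$, if
\[
D(Q_X\|R_X)+D(Q_Y\|R_Y)\le2\eta D(Q\|R)\quad\text{for all }Q.
\]
The property passes to the law of $(h_1(X),h_2(Y))$ for any maps $h_1,h_2$: lift a test law using the conditional laws of $R$. Applying the definition to the conditional laws given any variable $W$ yields
\begin{equation}\label{AT}
2(1-\eta)I(W;XY)\le I(W;Y|X)+I(W;X|Y).
\end{equation}

The first lemma is a form of Glimm's argument \cite{Gli}.

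\begin{lem}\label{glimm}
Suppose that $R$ has maximal correlation at most $\rho<1$, and that $\E_R[FG]\le C_0\|F\|_{1/w}\|G\|_{1/w}$ for all $F(X),G(Y)\ge0$, where $\frac12<w\le1$. Then $R$ is $\eta$-contracting for some $\eta=\eta(\rho,C_0,w)<1$.
\end{lem}

\begin{proof}
The covariance form has norm at most $\rho$ on $L^2\times L^2$, and at most $C_0+1$ on $L^{1/w}\times L^{1/w}$. By the Riesz--Thorin theorem, its norm on $L^p\times L^p$ is at most $p-1$ for some $p=p(\rho,C_0,w)\in(1,2)$. We use the inequality $(\E F)^2+(p-1)\|F-\E F\|_p^2\le\|F\|_p^2$ from \cite{RX}. Together with Cauchy--Schwarz, it gives
\[
\E[FG]\le\E F\,\E G+(p-1)\|F-\E F\|_p\|G-\E G\|_p\le\|F\|_p\|G\|_p.
\]
Take $F=(Q_X/R_X)^{1/p}$ and $G=(Q_Y/R_Y)^{1/p}$. The DV inequality gives the claim with $\eta=p/2$.
\end{proof}

Call a law on $\cY$ \emph{$H$-bounded}, where $H\ge2$, if its density with respect to $P_Y$ lies in $[1/H,H]$. In the next two lemmas, $\lambda=\prod_k\lambda_k$ is a product of $H$-bounded laws, $\xi_k=\log(\lambda_k/P_Y)(Y_k)$, and $\Sigma=\sum_k\xi_k$.

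\begin{lem}\label{anti}
For $0<v<1$ and every law $R$ on $\cY^n$,
\[
vD(R\|P_B)+(1-v)D(R\|\lambda)\ge-\log\sum P_B^v\lambda^{1-v}\ge\frac{1-v}2\big(\log L(b)-C\log H\big)+\log v,
\]
where $C$ is absolute. In particular, $D(P_B\|\lambda)\ge\frac12\log L(b)-C\log H$.
\end{lem}

\begin{proof}
The first inequality is Jensen's. The sum equals $N:=b^{-v}\int_Be^{(1-v)\Sigma}\mathrm dP$ and is at most one, so we may assume $\log(1/b)\ge1$. Put $V=\Var_\lambda\Sigma$. H\"older's inequality gives $N\le(b\,\E_Pe^{2\Sigma})^{(1-v)/2}$, and
\[
\log\E_Pe^{2\Sigma}\le\sum_k\Var_Pe^{\xi_k}\le H^2\sum_k\Var_P\xi_k\le H^3V.
\]
If $H^3V\le\frac12\log(1/b)$, then $N\le b^{(1-v)/4}$, which suffices.

Otherwise we use the Berry--Esseen theorem. Since $|\xi_k|\le\log H$, it bounds the $\lambda$-probability that $\Sigma$ lies in any unit interval by $C\log H/\sqrt V$. Summing a geometric series gives $P(e^\Sigma>t)\le\omega/t$ for all $t>0$, with $\omega=C\log H/\sqrt V$. Hence
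\[
N\le b^{-v}\int_0^b(\omega/s)^{1-v}\mathrm ds=\omega^{1-v}/v,
\]
and $\omega^2\le H^C/L(b)$. For the last assertion, take $R=P_B$ and $v=1/2$.
\end{proof}

\begin{lem}\label{sec}
Let $S\subseteq[n]$ contain each index independently with probability $\eta<1$. Put $\ell=\log(1/b)>0$ and $\ell_S=-\log P(B|Y_S)$. If $Y^n\sim R$ is independent of $S$ and $D(R\|P_B)+D(R\|\lambda)\le d$, then
\[
\E\log\frac{1+\ell}{1+\ell_S}\le C_\eta\Big(1+H(1+d)\frac{\log(1+\ell)}\ell\Big).
\]
\end{lem}

\begin{proof}
Put $\eta'=(1+\eta)/2$ and $\theta=(1-\eta)/(4H)$. On $B$ we have $\ell-\ell_S=\eta'\ell+W_1+W_2+\eta'W_3$, where
\[
W_1=\log\frac{(P_B)_S}{\lambda_S},\qquad W_2=\sum_k(1_{k\in S}-\eta')\xi_k,\qquad W_3=\log\frac\lambda{P_B}.
\]
Clearly $\E_\lambda e^{W_1}\le1$ and $\E_{P_B}e^{W_3}\le1$. Also,
\[
\E_\lambda\xi_k=\E_\lambda[\xi_k-1+e^{-\xi_k}]\ge\E_\lambda\xi_k^2/(2H).
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, this gives $\E_{S,\lambda}e^{\theta W_2}\le1$. By the DV inequality, $W=[W_1]^++[W_2]^++[W_3]^+$ satisfies $\E_{S,R}W\le3(d+1)/\theta$.

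Now $\ell_S\ge(1-\eta')\ell-W$. If $W\le(1-\eta')\ell/2$, the logarithm in the lemma is at most $\log\frac2{1-\eta'}$. It is always at most $\log(1+\ell)$. Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{fwd}}\label{appB}

It suffices to treat finite alphabets. Indeed, a quotient of a $K$-regular distribution by finite partitions of $\cX$ and $\cY$ is $K$-regular, and its constant $M$ is no larger. Bounded functions and sets can be approximated in probability by ones measurable for powers of such partitions. Unbounded $f$ are handled by monotone convergence.

Write $\delta=\underline\delta$ and $\epsilon=1-v$. Constants depend only on the quantities named in the theorem. In particular, $1-u$ is comparable with $\epsilon$, and $u,v\ge\gamma$.

\subsection{One-Letter Estimates}

For a law $\mu$ on $\cX$, put $\phi=(\mu/P_X)^u$, and let $\Psi^\mu\propto P\,\phi\,(T\phi)^{v/(1-v)}$. Expanding the divergences gives
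\[
\delta(Q)+uD(Q_X\|\mu)=D(Q_{X|Y}\|\Psi^\mu_{X|Y}|Q_Y)+(1-v)D(Q_Y\|\Psi^\mu_Y)+\log\frac M{\|T\phi\|_{1/(1-v)}}.
\]
The last term is nonnegative, so
\begin{equation}\label{one}
(1-v)D(Q\|\Psi^\mu)\le\delta(Q)+uD(Q_X\|\mu).
\end{equation}
We claim that, with $H=e^{C/\epsilon}$, for every $Q$ there is an $H$-bounded law $\lambda$ such that
\begin{equation}\label{bdd}
(1-v)D(Q_Y\|\lambda)\le C\delta(Q).
\end{equation}
In the regular case take $\lambda=\Psi^{Q_X}_Y\propto P_Y(T\phi)^{1/(1-v)}$, and note that $T\phi/\E\phi\in[1/K,K]$.

In the connected case, a zero $Q$ of $\delta$ equals $\Psi^{Q_X}$. So $Q_Y(y)>0$ whenever $Q_X(x)P(x,y)>0$ for some $x$. By symmetry and connectedness, $Q$ has the same support as $P$. By compactness, there is $H$ such that every $Q$ either has an $H$-bounded marginal $Q_Y$ or satisfies $\delta(Q)\ge1/H$. Take $\lambda=Q_Y$ in the first case and $\lambda=P_Y$ in the second.

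Both \eqref{one} and \eqref{bdd} also hold with $(X,u)$ and $(Y,v)$ interchanged.

\subsection{An Extremal Pair}

Consider pairs $(\mu,\nu)$ of laws on $\cX^n$ and $\cY^n$, with $\nu=P_B$ for some $B$. We treat two classes at once. In the first, $\mu$ is arbitrary and $\kappa=(1-v)/2$. In the second, $\mu=P_A$ for some $A$ and $\kappa=(2-u-v)/2$. Both classes are closed under conditioning on sets and under taking sections. Put
\[
f=(\mu/P)^u,\qquad g=(\nu/P)^v,\qquad\ell=\log(1/b),\qquad\cE=n\log M-\log\langle f,g\rangle\ge0.
\]
We shall prove that
\[
\Gamma:=\kappa\log(1+\ell)-\cE\le C.
\]
For the first class this is \eqref{F1}. For the second it gives $P(A\times B)\le CM^na^ub^vL(b)^{-\kappa}$. By symmetry we may replace $L(b)$ by $\max\{L(a),L(b)\}$, which gives \eqref{F2}.

Fix $N$, and choose a pair maximizing $\Gamma$ over its class and over all dimensions $0\le n\le N$. A maximizer exists by compactness. Since $\Gamma=0$ in dimension zero,
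\begin{equation}\label{apriori}
\cE\le\kappa\log(1+\ell).
\end{equation}
If $\ell\le e^{C/\epsilon}$, then $\Gamma\le\kappa\log(1+\ell)\le C$. So we assume $\ell>e^{C_1/\epsilon}$ for a large constant $C_1$. Let $R=Pfg/\langle f,g\rangle$.

\medskip\noindent\emph{Step 1: $R$ is contracting.}
Conditioning $\mu$ on $A'$ and $\nu$ on $B'$ does not decrease $\ell$. Maximality therefore gives
\begin{equation}\label{rect}
R(A'\times B')\le\mu(A')^u\nu(B')^v\quad\text{for all }A',B'.
\end{equation}
Put $\sigma=u+v$, $r_1=R(A'\times B')$ and $r_2=R(A'^c\times B'^c)$, and suppose $r_1\le r_2$. By \eqref{rect} and H\"older's inequality, $r_1^{1/\sigma}+r_2^{1/\sigma}\le1$. Hence $r_1\le2^{-\sigma}$ and
\[
1-r_1-r_2\ge r_1^{1/\sigma}-r_1\ge hr_1,\qquad h:=2^{\sigma-1}-1.
\]
So the bipartite graph with edge weights $R(x,y)$ has conductance at least $h/(2+h)$. The second eigenvalue of its random walk is the maximal correlation of $R$, unless a marginal is a point mass, in which case that correlation is zero. By Cheeger's inequality \cite{SJ}, the maximal correlation is at most $1-\frac12(\frac h{2+h})^2$.

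Next, \eqref{rect} for $A'^c\times\cY^n$ gives $R_X(A')\ge u\mu(A')$, and likewise $R_Y\ge v\nu$. Thus $R(A'\times B')\le CR_X(A')^uR_Y(B')^v$. Say $u\ge v$. Take the geometric mean of this bound and the bound $R_Y(B')$, giving the former the weight $1/(1+u-v)$. We obtain
\[
R(A'\times B')\le C\big(R_X(A')R_Y(B')\big)^{1/2+\gamma/4}.
\]
Integrating over level sets and using Markov's inequality gives the second hypothesis of Lemma \ref{glimm}, with $w=1/2+\gamma/8$. So $R$ is $\eta$-contracting for some $\eta=\eta(\gamma)<1$, and so are all its marginals $R_S$.

\medskip\noindent\emph{Step 2: the deficit controls the total correlation.}
For $S\subseteq[n]$, put
\[
\Delta_S=D(R_S\|P)-uD(R_{X_S}\|P)-vD(R_{Y_S}\|P)+|S|\log M.
\]
For $k\in S$, let the subscript $<k$ denote the indices of $S$ below $k$. Under $R$, let $Q_k,\mu_k,\nu_k$ be the conditional laws of $Z_k$ given $Z_{<k}$, of $X_k$ given $X_{<k}$, and of $Y_k$ given $Y_{<k}$. By the chain rule,
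\[
\Delta_S=\sum_{k\in S}\E\big[\delta(Q_k)+uD(Q_{k,X}\|\mu_k)+vD(Q_{k,Y}\|\nu_k)\big].
\]
Since $\Psi^{\mu_k}$ depends only on $X_{<k}$, we have $I(Z_k;Y_{<k}|X_{<k})\le\E D(Q_k\|\Psi^{\mu_k})$. Now \eqref{one} gives
\[
(1-v)\sum_{k\in S}I(Z_k;Y_{<k}|X_{<k})\le\Delta_S,
\]
and the symmetric bound holds too. By \eqref{AT}, $\TC(R_S)=\sum_kI(Z_k;Z_{<k})\le C\Delta_S/\epsilon$. We also have the identity
\begin{equation}\label{iden}
\Delta_S=\TC(R_S)-u\TC(R_{X_S})-v\TC(R_{Y_S})+\sum_{k\in S}\delta(R_k).
\end{equation}
By data processing, $\TC(R_{X_S})$ and $\TC(R_{Y_S})$ are at most $\TC(R_S)$. Therefore
\begin{equation}\label{stab}
\TC(R_S)+\sum_{k\in S}\delta(R_k)\le C\Delta_S/\epsilon.
\end{equation}

\medskip\noindent\emph{Step 3: comparison with sections.}
From the definition of $R$,
\begin{equation}\label{Eid}
\cE=\Delta_{[n]}+uD(R_X\|\mu)+vD(R_Y\|\nu).
\end{equation}
The law $R(\cdot|z_S)$ is obtained from the pair of sections $(\mu(\cdot|x_S),\nu(\cdot|y_S))$ in the same way as $R$ is obtained from $(\mu,\nu)$. Let $\cE(z_S)$ be the deficit of that pair. Applying the chain rule to \eqref{Eid} gives
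\[
\cE=\Delta_S+uD(R_{X_S}\|\mu_S)+vD(R_{Y_S}\|\nu_S)+\E_R\,\cE(Z_S).
\]
By maximality, $\cE(z_S)\ge\kappa\log(1+\ell_S)-\Gamma$. Hence
\begin{equation}\label{record}
\Delta_S\le\kappa\,\E_R\log\frac{1+\ell}{1+\ell_S}.
\end{equation}
Let $\lambda_k$ be given by \eqref{bdd} for $Q=R_k$, and put $\lambda=\prod_k\lambda_k$. Then
\begin{equation}\label{lam}
D(R_Y\|\lambda)\le\TC(R_Y)+\frac C\epsilon\sum_k\delta(R_k).
\end{equation}
By \eqref{apriori}, \eqref{stab} for $S=[n]$, \eqref{Eid} and \eqref{lam}, Lemma \ref{sec} applies to $R_Y$ with $d=C\log(1+\ell)/\epsilon$. Let $S$ be random with density $\eta$. Since $\ell>e^{C_1/\epsilon}$, that lemma and \eqref{record} give $\E_S\Delta_S\le C\epsilon$. Averaging \eqref{stab} over $S$, we conclude that
\begin{equation}\label{low}
\E_S\TC(R_S)+\sum_{k=1}^n\delta(R_k)\le C.
\end{equation}

\medskip\noindent\emph{Step 4: the two total correlations add.}
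We claim that
\begin{equation}\label{add}
\TC(R)\ge\TC(R_X)+\TC(R_Y)-\E_S\TC(R_S).
\end{equation}
For each $k$, toss an independent fair coin. Let $U_k$ reveal the coin and, accordingly, $X_k$ or $Y_k$. Let $V_k$ independently reveal $Z_k$ with probability $\eta$, and be an erasure otherwise. Write $\mathsf d(\cdot)$ for the relative entropy between the laws of a variable under $R$ and under $\prod_kR_k$.

Under $\prod_kR_k$, the sequences $X$ and $Y$ are independent given $U$. Therefore
\begin{align*}
\mathsf d(XY)=\mathsf d(U)+\mathsf d(XY|U)&\ge\mathsf d(U)+\mathsf d(X|U)+\mathsf d(Y|U)\\
&\ge\mathsf d(X)+\mathsf d(Y)-\mathsf d(U).
\end{align*}
Replace $U_k$ by $V_k$ one index at a time, and let $W$ collect the variables at the other indices. Since $R_k$ is $\eta$-contracting,
\[
\mathsf d(U_k|W)=\tfrac12\mathsf d(X_k|W)+\tfrac12\mathsf d(Y_k|W)\le\eta\,\mathsf d(Z_k|W)=\mathsf d(V_k|W).
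\]
Thus $\mathsf d(U)\le\mathsf d(V)=\E_S\TC(R_S)$, which proves \eqref{add}.

\medskip\noindent\emph{Step 5: conclusion.}
Combining \eqref{iden}, \eqref{Eid}, \eqref{low} and \eqref{add} gives
\[
\cE\ge\big[uD(R_X\|\mu)+(1-u)\TC(R_X)\big]+\big[vD(R_Y\|\nu)+(1-v)\TC(R_Y)\big]-C.
\]
By \eqref{lam}, \eqref{low}, Lemma \ref{anti} and $\epsilon\log H\le C$, the second bracket is at least $\frac{1-v}2\log(1+\ell)-C$. The first bracket is nonnegative, so the first class is done.

In the second class, the first bracket is likewise at least $\frac{1-u}2\log L(a)-C$. From $P(A\times B)\le b$ and $M\ge1$ we get $\epsilon\ell\le\cE+u\log(1/a)$. With \eqref{apriori}, this gives $L(a)\ge c\epsilon(1+\ell)$. Since $(1-u)\log(1/\epsilon)\le C$, we again obtain $\Gamma\le C$. The constant does not depend on $N$, so the proof is complete.\qed

\section{Proof of Theorem \ref{rev}}\label{appC}

Passing to a finite quotient does not decrease $m$, so we may again assume finite alphabets. Write $\delta=\overline\delta$. Constants depend only on $K,u,v$.

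\subsection{One-Letter Estimates}

Let $k=P_{XY}/(P_XP_Y)$. By Sinkhorn's formula, the density of the bridge of $(\mu,\nu)$ with respect to $\mu\nu$ is $k(x,y)\bar k/(k_1(x)k_2(y))$, where $\bar k,k_1,k_2$ are weighted averages of $k$. So every bridge is $K^4$-regular, and its maximal correlation is at most $1-K^{-4}$. By Lemma \ref{glimm}, all bridges are $\eta$-contracting for one $\eta<1$.

\begin{lem}\label{phi}
There are a constant $H$ and $H$-bounded laws $\Phi^\mu$ on $\cY$ such that, for all $\mu,\nu$,
\[
D(\nu\|\Phi^\mu)\le C\delta(\mu,\nu),\qquad D(\nu\|P)\le C\big(\delta(\mu,\nu)+D(\mu\|P)\big).
\]
The same holds with the two sides interchanged.
\end{lem}

\begin{proof}
For nonzero $\phi\ge0$, let $G(\phi)\propto P_Y(T\phi)^{-1/(v-1)}$. These laws, and their analogues on $\cX$, are $H$-bounded for a constant $H$. Suppose $\phi_2\ge H^{-u}$, and put $t=\|\log(G(\phi_1)/G(\phi_2))\|_\infty\le2\log H$. Since $|T\phi_1-T\phi_2|\le K\|\phi_1-\phi_2\|_1$, we have $t\le C\min\{1,\|\phi_1-\phi_2\|_1\}$. Applying the DV inequality to $\log(G(\phi_1)/G(\phi_2))$ gives
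\begin{equation}\label{pert}
D(\nu\|G(\phi_2))\le2D(\nu\|G(\phi_1))+(e^t-1)^2\le2D(\nu\|G(\phi_1))+Ct^2.
\end{equation}

Take $\phi,\psi,\mu',\nu'$ as in \eqref{sink}, and abbreviate $\delta=\delta(\mu,\nu)$. We have
\[
\langle\phi,\psi\rangle=\|T\phi\|_{-1/(v-1)}\sum\nu'^{\,v}G(\phi)^{1-v}.
\]
The norm is at least $m$, as one sees by replacing $\nu'$ with $G(\phi)$. By Jensen's inequality, the logarithm of the sum is nonnegative and is at least $(v-1)D(\nu\|G(\phi))-vD(\nu\|\nu')$. So \eqref{sink} gives $(v-1)D(\nu\|G(\phi))\le\delta$. Symmetrically, there is an $H$-bounded law $\mu^\circ$ with
\[
(u-1)D(\mu\|\mu^\circ)\le\delta,\qquad\log\sum\mu'^{\,u}(\mu^\circ)^{1-u}\le\delta.
\]
Also $uD(\mu\|\mu')\le\delta$.

Let $\phi_\mu$ be the $u$-th power of the density $\mu/P_X$ clipped to $[1/H,H]$. Put $\Phi^\mu=G(\phi_\mu)$ and $\phi^\circ=(\mu^\circ/P_X)^u$. Suppose $\delta\le1$. Pinsker's inequality gives $\|\phi_\mu-\phi^\circ\|_1\le C\sqrt\delta$ and $\|\mu'-\mu^\circ\|_1\le C\sqrt\delta$. Apply
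\[
|x^u-1|\le\big(x^u-1-u(x-1)\big)+u|x-1|
\]
with $x=\mu'/\mu^\circ$ and integrate against $\mu^\circ$. This gives $\|\phi-\phi^\circ\|_1\le C(e^\delta-1+\sqrt\delta)\le C\sqrt\delta$.

Thus $\min\{1,\|\phi-\phi_\mu\|_1\}^2\le C\delta$ for all values of $\delta$, and \eqref{pert} proves the first assertion. The second follows from \eqref{pert} with $\phi_1=\phi_\mu$ and $\phi_2=1$, because $G(1)=P_Y$ and $\|\phi_\mu-1\|_1^2\le CD(\mu\|P)$.
\end{proof}

\subsection{An Extremal Pair}

Use the two classes of Appendix \ref{appB}, now with $\kappa=(v-1)/2$ and $\kappa=(u+v-2)/2$, and with $\cE=\log\langle f,g\rangle-n\log m\ge0$. As before, it suffices to bound $\Gamma=\kappa\log(1+\ell)-\cE$ at a maximizer over dimensions at most $N$. This maximizer satisfies \eqref{apriori}, and we may assume $\ell\ge1$.

\medskip\noindent\emph{Step 1: sequential couplings.}
For $S\subseteq[n]$ and $k\in S$, let $\mu_k=\mu(X_k=\cdot|X_{<k})$ and $\nu_k=\nu(Y_k=\cdot|Y_{<k})$, where $<k$ again refers to $S$. Construct a coupling $\pi$ of $\mu_S$ and $\nu_S$ by drawing $Z_k$, given the past, from the bridge of $(\mu_k,\nu_k)$. Put
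\[
\Delta_S=\sum_{k\in S}\E_\pi\delta(\mu_k,\nu_k)=uD(\mu_S\|P)+vD(\nu_S\|P)-D(\pi\|P)-|S|\log m.
\]
We have $\langle f,g\rangle=m^{n-|S|}\E_P[(\mu_S/P)^u(\nu_S/P)^ve^{\cE(Z_S)}]$. The DV inequality gives $\cE\ge\Delta_S+\E_\pi\cE(Z_S)$. Hence $\Delta_{[n]}\le\cE$ and, by maximality,
\begin{equation}\label{record2}
\Delta_S\le\kappa\,\E_\nu\log\frac{1+\ell}{1+\ell_S}.
\end{equation}

\medskip\noindent\emph{Step 2: total correlations.}
The coupling $\pi$ is $\eta$-contracting. Indeed, let $Q\ll\pi$ have conditional laws $Q_k$. The chain rule and convexity give
\[
2\eta D(Q\|\pi)\ge\sum_k\E_Q\big[D(Q_{k,X}\|\mu_k)+D(Q_{k,Y}\|\nu_k)\big]\ge D(Q_X\|\mu_S)+D(Q_Y\|\nu_S).
\]
Under $\pi$ we have $I(Y_k;X_{<k}|Y_{<k})=0$ and $I(Y_k;Y_{<k}|X_{<k})\le\E D(\nu_k\|\Phi^{\mu_k})$. By \eqref{AT} and Lemma \ref{phi}, $\TC(\nu_S)\le C\Delta_S$.

Let $\bar\mu_k,\bar\nu_k$ be the one-coordinate marginals of $\mu,\nu$. Let $\lambda_k$ minimize $D(\bar\nu_k\|\cdot)$ over $H$-bounded laws, and put $\lambda=\prod_k\lambda_k$. By convexity,
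\[
D(\bar\nu_k\|\lambda_k)\le D(\bar\nu_k\|\E\Phi^{\mu_k})\le C\,\E\delta(\mu_k,\nu_k).
\]
So $D(\nu_S\|\lambda_S)\le C\Delta_S$. Symmetrically, $D(\mu_S\|\lambda'_S)\le C\Delta_S$ for a product $\lambda'$ of $H$-bounded laws.

In particular, $D(\nu\|\lambda)\le C\log(1+\ell)$. Let $S$ be random with density $\theta=(1-\frac12K^{-4})^{1/2}$. Lemma \ref{sec} and \eqref{record2} give $\E_S\Delta_S\le C$. Consequently,
\begin{equation}\label{low2}
\E_S\big[\TC(\mu_S)+\TC(\nu_S)\big]+\sum_k\big[D(\bar\mu_k\|\lambda'_k)+D(\bar\nu_k\|\lambda_k)\big]\le C.
\end{equation}

\medskip\noindent\emph{Step 3: a better coupling.}
Let $\bar Q_k$ be the bridge of $(\bar\mu_k,\bar\nu_k)$, and put $\bar Q=\prod_k\bar Q_k$. We construct a coupling $\pi^*$ of $\mu,\nu$ with
\begin{equation}\label{coup}
D(\pi^*\|\bar Q)\le\TC(\mu)+\TC(\nu)+C.
\end{equation}
The law $Q'_k=\bar\mu_k\bar\nu_k+\theta^{-2}(\bar Q_k-\bar\mu_k\bar\nu_k)$ has marginals $\bar\mu_k,\bar\nu_k$ and dominates $(1-\theta^2)\bar\mu_k\bar\nu_k$. Draw $(X',Y')$ from $Q'=\prod_kQ'_k$. Keep each of its $2n$ symbols independently with probability $\theta$, and otherwise resample it from its marginal. The result $(X,Y)$ has law $\bar Q$, and the resampling channels are reversible.

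Mossel, Oleszkiewicz, and Sen \cite{MOS} proved that, on any finite probability space,
\[
\|\tau F+(1-\tau)\E F\|_{r'}\ge\|F\|_r\qquad\text{for }F>0,\quad r'<r<1,\quad 0\le\tau\le\tfrac{1-r}{1-r'}.
\]
Take $\tau=\theta^2$, $r=1-\theta$ and $r'=r/(r-1)$. The conditional expectation operator of $Q'_k$ is this operator followed by a Markov operator. Jensen's inequality and the reverse H\"older inequality therefore give $\E_{Q'_k}[FG]\ge\|F\|_r\|G\|_r$. That is, $m(1/r,1/r)=1$ for $Q_k'$.

Let $\tilde\mu,\tilde\nu$ be the images of $\mu,\nu$ under the resampling channels. Apply the sequential coupling of Step 1 to them, with the reference laws $Q'_k$ and exponents $1/r$. Since $\overline\delta\ge0$ for each $Q'_k$, the resulting coupling $\pi'$ satisfies
\[
rD(\pi'\|Q')\le D(\tilde\mu\|Q'_X)+D(\tilde\nu\|Q'_Y)\le\E_S\big[\TC(\mu_S)+\TC(\nu_S)\big]\le C.
\]
Here the second inequality is convexity, and the third is \eqref{low2}.

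Draw $(X',Y')\sim\pi'$. Then draw $X$ and $Y$ conditionally independently, from the posteriors of $\mu$ given $X'$ and of $\nu$ given $Y'$. Let $\pi^*$ be their joint law. Data processing and the chain rule give
\[
D(\pi^*\|\bar Q)\le D(\pi'\|Q')+\big[\TC(\mu)-D(\tilde\mu\|Q'_X)\big]+\big[\TC(\nu)-D(\tilde\nu\|Q'_Y)\big],
\]
which proves \eqref{coup}.

\medskip\noindent\emph{Step 4: conclusion.}
Each $\log(\bar Q_k/P)$ is a function of $x$ plus a function of $y$. Therefore $D(\pi^*\|P)=D(\pi^*\|\bar Q)+\sum_k\mathbb D(\bar\mu_k,\bar\nu_k)$. By the DV inequality and \eqref{coup},
\begin{align*}
\cE&\ge u\TC(\mu)+v\TC(\nu)-D(\pi^*\|\bar Q)+\sum_k\delta(\bar\mu_k,\bar\nu_k)\\
&\ge(u-1)\TC(\mu)+(v-1)\TC(\nu)-C.
\end{align*}
By \eqref{low2} and Lemma \ref{anti}, $\TC(\nu)\ge D(\nu\|\lambda)-C\ge\frac12\log(1+\ell)-C$. This settles the first class.

In the second class, we also have $\TC(\mu)\ge\frac12\log L(a)-C$. Summing the second inequality of Lemma \ref{phi} along the sequential coupling gives $\ell\le C(\cE+\log(1/a))$. With \eqref{apriori}, this gives $1+\ell\le CL(a)$. Hence $\Gamma\le C$.\qed

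\section{Proofs of Theorems \ref{main} and \ref{sse}}\label{appD}

Until the last subsection, the alphabets are finite and $n$ is large. For the forward problem for sets we take $I=J=[0,\infty)$. Let $\kappa_1,\kappa_2$ be the two summands of $\underline\kappa$, or of $\overline\kappa$ in the reverse case.

\subsection{Two Boundary Cases}\label{bdry}

Assume full support. For $x\in\cX^n$ let $k_x=P(\cdot|x)/P$. For $v>0$, $v\ne1$, let $\lambda\propto P\,k_x^{1/(1-v)}$. This is a product of $H$-bounded laws, and
\[
P(B|x)=\|k_x\|_{1/(1-v)}\,b^v\sum P_B^v\lambda^{1-v}.
\]
Testing \eqref{BL} with $f=1_{\{x\}}$ shows that $P(x)^{1-u}\|k_x\|_{1/(1-v)}$ is at most $M^n$ if $v<1$, and at least $m^n$ if $v>1$.

Suppose $v<1\le u$. Then $\sum_xP(x)^uf(x)\le\|f\|_{1/u}$, so Lemma \ref{anti} shows that \eqref{F1} still holds.

Suppose $u\le1<v$. Then $\sum_{x\in A}P(x)^u\ge a^u$ and $\log\sum P_B^v\lambda^{1-v}\ge(v-1)D(P_B\|\lambda)$. So Lemma \ref{anti} shows that \eqref{R1} still holds for $f=1_A$.

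\subsection{Forward Case}

If $\underline\kappa=0$, use \eqref{BL} and the bounds $\|f\|_{1/u}\le e^{-n\alpha u}$ and $\|g\|_{1/v}\le e^{-n\beta v}$, which follow from H\"older's inequality.

Otherwise, say $\kappa_2>0$, so that $0<v<1$ and $v\in J^\circ$. Proposition \ref{prop} gives $t=\beta>0$, so $\underline\delta$ has a zero other than $P$. This forces $u+v>1$. Indeed, if $u+v\le1$, then $M=1$ and
\[
\underline\delta(Q)=(1-u-v)D(Q\|P)+uD(Q_{Y|X}\|P_{Y|X}|Q_X)+vD(Q_{X|Y}\|P_{X|Y}|Q_Y),
\]
which by connectedness vanishes only at $P$. Therefore \eqref{F1} is available, and \eqref{F2} is available if $\kappa_1>0$. Their right-hand sides increase with $a$ and $b$, which proves the required bound for sets.

For admissible $g$, the orders are positive and distinct, say $q<\hat q$. Markov's inequality gives $P(g>z)\le e^{-n\beta}w(z)$, where $w(z)=\min\{z^{-q},z^{-\hat q}\}$. If $\hat q=\infty$, then $w(z)=0$ for $z\ge1$. We use the elementary bound
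\begin{equation}\label{slow}
L(e^{-n\beta})/L(b)\le1+[\log(be^{n\beta})]^+.
\end{equation}
Since $qv<1<\hat qv$,
\[
\int_0^\infty\frac{P(g>z)^v}{L(P(g>z))^{\kappa_2}}\,\mathrm dz\le\frac{e^{-n\beta v}}{(1+n\beta)^{\kappa_2}}\int_0^\infty w^v\big(1+[\log w]^+\big)^{\kappa_2}\mathrm dz\le Ce^{-n\beta v}n^{-\kappa_2}.
\]
Integrate \eqref{F1} over the level sets of $g$ if $\kappa_1=0$. Otherwise, integrate \eqref{F2} over those of $f$ and $g$. In both cases $\langle f,g\rangle\le Ce^{-n\uL^*}n^{-\underline\kappa}$.

\subsection{Reverse Case}

By \eqref{BL}, \eqref{R2} and Section \ref{bdry}, for all $u,v\ge0$,
\[
P(A\times B)\ge c\,m^na^uL(a)^{\kappa_1}b^vL(b)^{\kappa_2}.
\]
The right-hand side is nondecreasing in $a,b$, which proves the bound for sets.

For Statement 3 of Theorem \ref{main}, use $\langle f,g\rangle\ge zz'P(\{f>z\}\times\{g>z'\})$. Put $w(z)=e^{n\alpha}P(f>z)$. By the analogue of \eqref{slow}, it suffices to show that
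\[
\varepsilon:=\sup_{z>0}\,z\,w(z)^u\big(1+[\log w(z)]^+\big)^{-\kappa_1}
\]
is bounded below uniformly over admissible $f$, and likewise for $g$. Say $p<\hat p$. For any fixed $r>1/u$ we have $w(z)\le C\max\{(\varepsilon/z)^{1/u},(\varepsilon/z)^r\}$. Admissibility gives $\int pz^{p-1}w=1$. It also gives $\int\hat pz^{\hat p-1}w=1$ if $\hat p<\infty$, and $w=0$ on $[1,\infty)$ otherwise. Since $u\notin I$, there are two cases.

If $1/u<p$, choose $r<p$. For a large constant $z_0$, the range $z>z_0$ contributes at most $1/2$ to the first integral. The range $z\le z_0$ contributes an amount tending to zero with $\varepsilon$.

If $1/u>\hat p$, use the second integral. The range $z<1/z_0$ contributes at most $1/2$, and the remaining contribution tends to zero with $\varepsilon$.

In both cases $\varepsilon\ge c$.

\subsection{Asymptotic Tightness: Forward Case}

Take the laws $Q^w$ of Proposition \ref{prop}. They are connected. For full support, their supports are rectangles by \eqref{tilt}. In the connected case with $u,v<1$, they have the support of $P$, by the argument following \eqref{bdd} if $u,v>0$, and because they equal $P$ otherwise.

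Let $\bar Q$ be a product of $n$ laws, of which $n\omega_w+O(1)$ equal $Q^w$. On the supports of its marginals, put $\Sigma_X=\log(\bar Q_X/P)$ and $\Sigma_Y=\log(\bar Q_Y/P)$. Their means are $ns+O(1)$ and $nt+O(1)$. By \eqref{tilt}, on the product of these supports,
\begin{equation}\label{change}
P=M^ne^{-u\Sigma_X-v\Sigma_Y}\bar Q.
\end{equation}

\begin{lem}\label{llt}
Fix a sufficiently large constant $h$. Select $j\in\{1,2\}$ of the variables $\Sigma_X,\Sigma_Y$, none of the selected ones being constant. Under $\bar Q$, the probability that they lie in prescribed intervals of length $2h$, centered within $\sqrt n$ of their means, is between $cn^{-j/2}$ and $Cn^{-j/2}$.
\end{lem}

\begin{proof}
Suppose $c_1\Sigma_X+c_2\Sigma_Y$ is constant. Then, on the support of each $Q^w$, a function of $x$ equals a function of $y$. By connectedness, $c_1\Sigma_X$ and $c_2\Sigma_Y$ are both constant.

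Let $\mathbf N\in\mathbb Z^d$ list the letter counts in the blocks of equal factors, omitting one letter of the support in each block. Up to a shift, the selected variables are the image of $\mathbf N$ under a fixed linear map, which has rank $j$ by the previous paragraph. By Stirling's formula, the point probabilities of $\mathbf N$ are at most $Cn^{-d/2}e^{-c|\mathbf N-\E\mathbf N|^2/n}$, and at least $cn^{-d/2}$ within distance $O(\sqrt n)$ of the mean. The event is a neighborhood of constant width of an affine subspace of codimension $j$, which passes within $O(\sqrt n)$ of the mean. For large $h$, it contains the lattice points nearest to that subspace. Summing over lattice points gives both bounds.
\end{proof}

Define $f$ to be zero off $\supp\bar Q_X$, and as follows on it.
\begin{itemize}
\item If $u\in I^\circ$, then $s=\alpha$. Let $f=1_A$, where $A=\supp\bar Q_X$ if $\Sigma_X$ is constant, and otherwise
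\begin{equation}\label{window}
A=\{|\Sigma_X-n\alpha+\tfrac12\log n|\le h\}.
\end{equation}
In either case $P(A)\asymp e^{-n\alpha}$, by Lemma \ref{llt}.
\item If $I$ is a point, let $f=e^{u(\Sigma_X-n\alpha)}$.
\item If $u$ is the left endpoint of a nondegenerate $I$, then $s\ge\alpha$. Let $f=e^{u(\Sigma_X-n\alpha)}1\{\Sigma_X\ge n\alpha-h\}$. If $u$ is the right endpoint, then $s\le\alpha$, and we use $1\{\Sigma_X\le n\alpha+h\}$ instead.
\end{itemize}
In the last two cases, for $u'>0$,
\[
\|f\|_{1/u'}^{1/u'}=e^{-n\alpha}\,\E_{\bar Q}\big[e^{(u/u'-1)(\Sigma_X-n\alpha)};f>0\big].
\]
So in every case $\|f\|_{1/u'}\le C_{u'}e^{-n\alpha u'}$ for all $u'\in I$; for $u'=0$ this is immediate. Define $g$ in the same way.

We now evaluate $\langle f,g\rangle$ by \eqref{change} and Lemma \ref{llt}. A window \eqref{window} contributes a factor $n^{u/2}n^{-1/2}\ge n^{-\kappa_1}$. A line or half-line contributes a constant factor, because it contains $c\sqrt n$ disjoint intervals of the kind in the lemma. A constant $\Sigma_X$ also contributes a constant factor. Hence
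\begin{equation}\label{ach}
\langle f,g\rangle\ge cM^ne^{-n(u\alpha+v\beta)}n^{-\underline\kappa}.
\end{equation}

It remains to meet the constraints exactly. For sets, $f$ and $g$ are indicators. Carry out the construction in dimension $n-j$, and append $j$ coordinates fixed at least likely letters. Since $\alpha<\alpha_{\max}$ and $\beta<\beta_{\max}$, a large constant $j$ gives $a\le e^{-n\alpha}$ and $b\le e^{-n\beta}$. By full support, this changes \eqref{ach} only by a constant factor.

For functions, put $N_r(f)=e^{n\alpha/r}\|f\|_r$. It suffices to find $\tilde f$ with entropy $n\alpha$, with $N_r(\tilde f)\le C$ for a positive $r\in\{p,\hat p\}$, and with $\langle\tilde f,g\rangle\ge c\langle f,g\rangle$. We then rescale $\tilde f$ and treat $g$ likewise. Let $x^*$ be a least likely point of $\cX^n$.
\begin{itemize}
\item Suppose the orders are positive and distinct, say $p<\hat p$. Let $f_0$ be the constant with $N_p(f_0)=1$, and let $f_1$ be the multiple of $1_{\{x^*\}}$ with $N_{\hat p}(f_1)=1$. Then $N_{\hat p}(f_0)\to0$ and $N_p(f_1)\to0$. For a large constant $C'$, the difference $N_p-N_{\hat p}$ changes sign on the segment from $f+C'f_0$ to $f+C'f_1$. Take $\tilde f$ at a zero.
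\item Suppose $p=\hat p$. Put $\mu=f^pP/\|f\|_p^p$ and $\mu_\tau=c\mu+(1-c)(\tau P_{\{x^*\}}+(1-\tau)P)$, with $c$ small. Then
\[
D(\mu_0\|P)\le cn\alpha_{\max}<n\alpha<(1-c)n\alpha_{\max}-\log2\le D(\mu_1\|P).
\]
Choose $\tau$ with $D(\mu_\tau\|P)=n\alpha$, and put $\tilde f=\|f\|_p(\mu_\tau/P)^{1/p}\ge c^{1/p}f$.
\item Suppose the orders have opposite signs, and $r$ is the positive one. Add the constant $e^{-n\alpha/r}$ to $f$. The entropy is then at least $-C>n\alpha$. Choose a point carrying at most half of $\langle f,g\rangle$, and lower the value there toward zero. The entropy tends continuously to $-\infty$, so it takes the value $n\alpha$.
\end{itemize}
This proves Statement 2 of Theorem \ref{main} and the forward half of Theorem \ref{sse}.

\subsection{Asymptotic Tightness: Reverse Case}

Build $\bar Q$ from Statement 2 of Proposition \ref{prop}, so that \eqref{change} holds with $m$ in place of $M$. Let $A=\supp\bar Q_X$ if $u=0$ or $\Sigma_X$ is constant, and define $A$ by \eqref{window} otherwise. Define $B$ similarly. Then $P(A)\ge ce^{-n\alpha}$, by Jensen's inequality or Lemma \ref{llt}. If $u>0$, then also $P(A)\le Ce^{-n\alpha}$. The same holds for $B$. The upper bound in Lemma \ref{llt} gives
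\[
P(A\times B)\le Ce^{-n\oT}n^{\overline\kappa}.
\]

Carry out this construction in dimension $n-j$ and append $j$ coordinates. For $A$, fix $i$ of them at a least likely letter and leave the others free, where $i$ is the largest integer with $i\alpha_{\max}\le j\alpha-C'$. Do the same for $B$. For large constants $C'$ and $j$, we get $P(A)\ge e^{-n\alpha}$ and $P(B)\ge e^{-n\beta}$, and the upper bound on $P(A\times B)$ persists. This completes the proof of Theorem \ref{sse}.

Now let $u,v>0$. Since $j-i\to\infty$ as $j\to\infty$, we may also arrange that each point of $A$ has probability at most $e^{-n\alpha}/2$. Start from the indicator of one point of $A$, and raise the values at the other points continuously from zero to one, one point at a time. The entropy begins above $n\alpha$ and ends at or below it. So it equals $n\alpha$ at some function $f=1_{A'}+\tau1_{\{x\}}\le1_A$.

By H\"older's inequality, $\Ent_{p,\hat p}(f)\ge-\log P(f>0)$. Hence $P(A')\ge e^{-n\alpha}/2$, and the admissible multiple of $f$ is at most $C1_A$. Doing the same for $g$ proves Statement 3 of Theorem \ref{main}.

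\subsection{Polish Spaces}

Choose refining finite partitions that generate the Borel sets of $\cX$ and $\cY$. We may assume that $\alpha$ and $\beta$ lie in the permitted ranges for every quotient. Let $M_j(u,v)$ be the forward constant of the $j$-th quotient; it increases with $j$. Put $F_j=u\alpha+v\beta-\log M_j(u,v)$.

Admissible functions on a quotient lift to admissible functions. The finite-alphabet tightness in \cite[Theorem 1]{Yu} and Proposition \ref{prop} therefore give
\[
\limsup_{n\to\infty}\uL^{(n)}\le\max_{I\times J}F_j\quad\text{for every }j.
\]
The $F_j$ are continuous and decrease on the compact set $I\times J$, so their maxima converge to the maximum of $F=\lim_jF_j$. Relative entropies converge along generating partitions. Thus, whenever $D(Q\|P)<\infty$,
\[
D(Q\|P)-uD(Q_X\|P)-vD(Q_Y\|P)\ge-\lim_j\log M_j(u,v).
\]
Substituting this into \eqref{primal} gives $\uL^*\ge\max_{I\times J}F$. Together with Yu's bound $\uL^{(n)}\ge\uL^*$, this proves Statement 1 of Theorem \ref{main}.\qed

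\end{document}
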